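\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sy}{\mathsf{Sp}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Gt}{\mathsf{G}_2}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\fr}{\mathfrak}
\newcommand{\bb}{\mathbb}
\newcommand{\su}{\mathfrak{su}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title[A short classification of homogeneous $\mathrm{Spin}(7)$-manifolds]
{A short classification of homogeneous 8-manifolds with invariant $\mathbf{Spin(7)}$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

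\begin{abstract}
We give a short proof of the classification, due to Alekseevsky, Chrysikos, Fino and Raffero,
of the compact, simply connected homogeneous 8-manifolds with an invariant $\Spin(7)$-structure.
The Lichnerowicz theorem forces the isotropy group into $\Gt$, and a dimension count does the rest.
No list of homogeneous or symmetric spaces is used, and no invariant form is computed.
The argument also yields one presentation of $\SU(3)$ which is missing from the original statement.
Finally, we prove the companion classification for structures that need not be invariant.
\end{abstract}

\maketitle

\section{Introduction}

A 4-form $\Phi$ on an 8-manifold $M$ is \emph{admissible} if at each point it is linearly
equivalent to the Cayley form of the octonions $\bb{O}\cong\bb{R}^8$. The stabilizer of the Cayley
form is $\Spin(7)\subset\SO(8)$. Thus an admissible form is the same as a $\Spin(7)$-structure, and
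it determines an orientation and a metric $g_\Phi$. An early homogeneous example is the
left-invariant structure on $\SU(3)$ found by Fern\'andez \cite{Fer}.

The compact, simply connected homogeneous examples were classified by Alekseevsky, Chrysikos, Fino
and Raffero \cite{ACFR}. Following them, we call $M=G/H$ a \emph{canonical presentation} if $G$ is
compact, connected, simply connected and semisimple, and $H$ is closed and connected. All
presentations are assumed to be almost effective, and they are considered up to isomorphism of the
pair $(G,H)$. The proof in \cite{ACFR} starts from the classifications of low-dimensional homogeneous
spaces \cite{BK,Kla} and of spin symmetric spaces \cite{CG}. It discards some entries by means of
characteristic classes, and then examines the others one at a time, in one case by finding all
invariant 4-forms.

The purpose of this note is to obtain the result directly. To state it, put
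\[
C_{k,\ell,m}=\frac{\SU(2)^{3}}{\{(z^k,z^\ell,z^m): z\in\Un(1)\}},\qquad
P_j=\frac{\SU(3)\times\SU(2)}{\{(\rho_j(A),A):A\in\SU(2)\}}\quad (j=2,3).
\]
Here $\Un(1)\subset\SU(2)$ is the diagonal circle and $k\geq\ell\geq m\geq0$ are integers with
$\gcd(k,\ell,m)=1$. Moreover, $\rho_2(A)=\diag(1,A)$, and $\rho_3:\SU(2)\to\SO(3)\subset\SU(3)$ is the
irreducible representation.

\begin{thm}\label{main}
An 8-dimensional canonical presentation $G/H$ admits a $G$-invariant $\Spin(7)$-structure if and only
if it is one of the following:
\begin{enumerate}[1)]
\item $\SU(3)/\{e\}$;
\item $C_{k,\ell,m}$ with $k=\ell+m$;
\item $(\SU(3)/\SU(2))\times\SU(2)$;
\item $P_2$.
\end{enumerate}
Among these, 1)--3) are exactly the presentations in which no proper connected normal subgroup of $G$
is transitive.
\end{thm}

The statement in \cite{ACFR} lists 1)--3) only. The space $P_2$ satisfies the definition of a
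canonical presentation given there, so it must be added unless transitive proper normal subgroups are
excluded. It gives no new manifold: the factor $\SU(3)$ acts simply transitively on it, and its
invariant structures are left-invariant structures on $\SU(3)$ with an additional right
$\SU(2)$-symmetry.

In \cite{ACFR}, the invariant classification is deduced from a topological one. Our proof of
Theorem \ref{main} does not need that step. For completeness we prove it too, again without using the
lists in \cite{BK,CG,Kla}. Write $\Ss^2=\SU(2)/\Un(1)$ and $L_j=\SU(2)^j/\Delta\SU(2)$, and let
$M_{k,\ell}=\SU(2)^2/\{(z^k,z^\ell)\}$ for coprime $k\geq\ell\geq0$.

\begin{thm}\label{topological}
An 8-dimensional canonical presentation admits a $\Spin(7)$-structure, not necessarily invariant, if
and only if it appears in Table \ref{list}. The compact, simply connected symmetric spaces with a
$\Spin(7)$-structure are the six spaces in the first column.
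\end{thm}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|l|}
\hline
diffeomorphism type & canonical presentations\\ \hline
$\SU(3)$ & $\SU(3)/\{e\}$,\quad $P_2$,\quad $P_3$,\quad $\SU(3)^2/\Delta\SU(3)$\\ \hline
$\Ss^5\times\Ss^3$ & $(\SU(3)/\SU(2))\times\SU(2)$,\quad $(\SU(3)/\SU(2))\times L_2$,\\
 & $(\SU(4)/\Sy(2))\times\SU(2)$,\quad $(\SU(4)/\Sy(2))\times L_2$\\ \hline
$\Ss^3\times\Ss^3\times\Ss^2$ & $C_{k,\ell,m}$,\quad $M_{k,\ell}\times L_2$,\quad
 $\Ss^2\times L_3$,\quad $\Ss^2\times L_2\times L_2$\\ \hline
$\bb{HP}^2$ & $\Sy(3)/(\Sy(2)\times\Sy(1))$\\ \hline
$\mathrm{Gr}_2(\bb{C}^4)$ & $\SU(4)/\mathsf{S}(\Un(2)\times\Un(2))$\\ \hline
$\Gt/\SO(4)$ & $\Gt/\SO(4)$\\ \hline
\end{tabular}
\smallskip
\caption{Canonical presentations admitting a $\Spin(7)$-structure.}\label{list}
\end{table}

The six manifolds are those found in \cite{ACFR}. The presentations $P_2$, $P_3$,
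$(\SU(3)/\SU(2))\times L_2$ and $M_{k,\ell}\times L_2$ are absent from the statement there. Each of
them arises from a listed presentation by enlarging the transitive group.

Several ingredients are borrowed. Ivanov \cite{Iv} showed that the Dirac operator acts on the spinor
of a $\Spin(7)$-structure as a multiple of the Lee form, and that the scalar curvature is non-positive
when this form vanishes. Our key step, Proposition \ref{G2}, applies this idea after moving an
arbitrary invariant structure to the normal metric. Comparing dimensions, ranks and weights is the
method used by Reidegeld \cite{Rei} for homogeneous $\Gt$-structures (see also \cite{LeM}), and Storm
\cite{Sto} enumerates pairs of Lie algebras by dimension and rank to classify 8-dimensional naturally
reductive spaces. The weight test for $C_{k,\ell,m}$ is the one in \cite{ACFR}, and the relation
$\chi=3\sigma$ used for Theorem \ref{topological} appears in \cite{Iv,Sal}.

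Section \ref{prel} collects standard facts. Sections \ref{inv} and \ref{proof1} contain the whole
proof of Theorem \ref{main}. Sections \ref{pairs} and \ref{proof2} serve only for
Theorem \ref{topological}.

\section{Preliminaries}\label{prel}

The group $\Spin(7)$ is transitive on the unit sphere of $\bb{O}$, and the stabilizer of $1$ is
$\Gt=\mathrm{Aut}(\bb{O})$, which has rank two \cite{Bry}. We need two subgroups of $\Gt$ (see
e.g.~\cite[Sect.~4]{Rei}). The first is $\SU(3)$, acting in the standard way on
$\bb{O}=\bb{R}^2\oplus\bb{C}^3$. The second consists of the following maps of
$\bb{O}=\bb{H}\oplus\bb{H}$:
\begin{equation}\label{so4}
(a,b)\longmapsto(pap^{-1},\,qbp^{-1}),\qquad p,q\in\Sy(1)\cong\SU(2).
\end{equation}

We also use two facts from spin geometry \cite[Sects.~IV.10 and II.8]{LM}.
\begin{itemize}
\item[(S1)] Let $\Phi$ be an admissible form on an 8-dimensional vector space $V$, endowed with the
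metric $g_\Phi$. One of the two real half-spin modules, say $\Sigma^+$, contains a unit spinor $\psi$
whose stabilizer in $\Spin(V)$ projects isomorphically onto the stabilizer of $\Phi$. The map
$V\to\Sigma^-$, $v\mapsto v\cdot\psi$, is an isomorphism.
\item[(S2)] (Lichnerowicz) On a closed spin manifold of positive scalar curvature, the Dirac operator
$D$ has trivial kernel.
\end{itemize}

Table \ref{simple} recalls the compact simple Lie algebras of rank at most four. Its last row gives
the number $\nu$ of positive roots that are not simple, which is needed only for
Theorem \ref{topological}. Simple algebras of higher rank have dimension at least $35$ and
$\nu\geq10$. The rank and the dimension of a compact Lie algebra have the same parity.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|cccccccccc|}
\hline
type & $A_1$ & $A_2$ & $B_2$ & $G_2$ & $A_3$ & $B_3,C_3$ & $A_4$ & $D_4$ & $B_4,C_4$ & $F_4$\\ \hline
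$\dim$ & 3 & 8 & 10 & 14 & 15 & 21 & 24 & 28 & 36 & 52\\
$\nu$ & 0 & 1 & 2 & 4 & 3 & 6 & 6 & 8 & 12 & 20\\ \hline
\end{tabular}
\smallskip
\caption{Compact simple Lie algebras of rank at most four.}\label{simple}
\end{table}

Finally, let $V_n$ be the irreducible real $\su(2)$-module of dimension $n$, for $n=1,3,4,5$.
A non-zero homomorphism $\su(2)\to\su(3)$ is conjugate to $\rho_2$ or $\rho_3$, and accordingly
\begin{equation}\label{su3}
\su(3)\cong V_3\oplus V_4\oplus V_1\qquad\text{or}\qquad\su(3)\cong V_3\oplus V_5 .
\end{equation}
The centralizer of the image has dimension at most one, so $\su(3)$ does not contain two commuting
copies of $\su(2)$.

\section{Invariant $\Spin(7)$-structures and the isotropy representation}\label{inv}

From now on, $M=G/H$ is an 8-dimensional canonical presentation. It is determined by the pair of Lie
algebras $(\fr g,\fr h)$. Let $Q$ be the negative of the Killing form of $\fr g$, and identify
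$\fr m=\fr h^\perp$ with the tangent space at $eH$. Almost effectiveness means that $\fr h$ contains
no non-zero ideal of $\fr g$ or, equivalently, that $\fr h$ acts faithfully on $\fr m$. We fix a
maximal abelian subalgebra $\fr t\subset\fr h$ and denote by $\fr m^{\fr t}$ its centralizer
in $\fr m$.

The \emph{normal metric} on $M$ is the invariant metric given by $Q|_{\fr m}$. Its sectional curvature
on an orthonormal pair $X,Y\in\fr m$ is $|[X,Y]_{\fr h}|^2+\frac14|[X,Y]_{\fr m}|^2$, see
\cite[Ch.~7]{Bes}. We have $[\fr m,\fr m]\neq0$, as otherwise $\fr m$ would be an abelian ideal of
$\fr g$. Hence the normal metric has positive scalar curvature. This holds in every positive dimension.

\begin{prop}\label{G2}
The space $G/H$ admits an invariant $\Spin(7)$-structure if and only if $\Ad(H)|_{\fr m}\subset\Gt$
under some linear identification $\fr m\cong\bb{O}$.
\end{prop}

\begin{proof}
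Invariant $\Spin(7)$-structures correspond to $H$-invariant admissible forms on $\fr m$. The condition
is therefore sufficient, since $\Gt\subset\Spin(7)$.

Conversely, let $\Phi$ be such a form. Write $g_\Phi=Q(A\,\cdot\,,A\,\cdot\,)$, with $A$ positive
definite and $Q$-symmetric. Then $A$ commutes with $H$, so $(A^{-1})^*\Phi$ is invariant and
admissible, and it induces $Q$. Thus we may assume that $g_\Phi$ is the normal metric.

By (S1), the isotropy representation lifts to a homomorphism $H\to\Spin(\fr m)$ fixing a unit spinor
$\psi\in\Sigma^+$. Then $G\times_H\Spin(\fr m)$ is a $G$-invariant spin structure on $M$, and $\psi$
extends to an invariant spinor field. The field $D\psi$ is invariant, has negative chirality, and is
non-zero by (S2). By (S1), its value at $eH$ is $X\cdot\psi$ for a unique $X\in\fr m$, and $X\neq0$.
Uniqueness implies that $H$ fixes $X$. So $\Ad(H)|_{\fr m}$ lies in the stabilizer of a non-zero vector
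in $\Spin(7)$, which is conjugate to $\Gt$.
\end{proof}

A maximal torus of $\SU(3)$ is also maximal in $\Gt$. Consequently, if an invariant structure exists,
then $\rk\fr h\leq2$ and the following hold:
\begin{itemize}
\item[(a)] $\fr h$ commutes with a non-zero vector $X\in\fr m$;
\item[(b)] the weights of $\fr t$ on $\fr m$, with multiplicity, are
$0,0,\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$, where $\lambda_1+\lambda_2+\lambda_3=0$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proof1}

\begin{lemma}\label{rank}
If $G/H$ admits an invariant $\Spin(7)$-structure, then $\rk\fr h\leq1$.
\end{lemma}

\begin{proof}
Suppose that $\rk\fr h=2$. The weights $\lambda_i$ span $\fr t^*$, by faithfulness, and their sum is
zero. Hence they are pairwise linearly independent, and $\dim\fr m^{\fr t}=2$. A maximal abelian
subalgebra of $\fr g$ containing $\fr t\oplus\bb{R}X$ lies in $\fr t\oplus\fr m^{\fr t}$, so
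$3\leq\rk\fr g\leq4$. Since $\dim\fr g=\dim\fr h+8$ is even, $\rk\fr g=4$. In particular,
$\dim\fr g\geq12$ and $\dim\fr h\geq4$.

Assume that $\fr h$ is not simple. Comparing dimensions, we see that $(\fr g,\fr h)$ is
\[
\big(4\,\su(2),\ \su(2)\oplus\fr u(1)\big)\qquad\text{or}\qquad
\big(\su(3)\oplus2\,\su(2),\ \su(2)\oplus\su(2)\big).
\]
The two summands of $\fr h$ cannot both project non-trivially to the same simple ideal of $\fr g$,
because $\su(2)$ has trivial centre and $\su(3)$ contains no two commuting copies of $\su(2)$.
Thus every weight of $\fr t$ on $\fr g$ vanishes on one of the two lines in which $\fr t$ meets these
summands. Two of the three $\lambda_i$ are then proportional, a contradiction.

Assume that $\fr h$ is simple, so that $8\leq\dim\fr h\leq14$. A simple ideal of $\fr g$ to which
$\fr h$ projects trivially would lie in the plane $\fr m^{\fr t}$, which is impossible. So $\fr h$
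injects into every simple ideal. There are at least two of these, since $\fr g$ has rank $4$ and
dimension less than $24$. Therefore $\dim\fr h+8\geq2\dim\fr h$. Equality must hold, so there are
exactly two simple ideals and $\fr h$ projects onto both. Then $\fr h$ has trivial centralizer in
$\fr g$, contrary to (a).
\end{proof}

It remains to consider $\fr h=0$, $\fr u(1)$ and $\su(2)$. The dimension of $\fr g$ is then $8$, $9$
and $11$, respectively, and in each case it determines $\fr g$.

\subsection{The case $\fr h=0$}
Here $M=\SU(3)/\{e\}$, and every admissible form on $\fr m$ is invariant.

\subsection{The case $\fr h=\fr u(1)$}
Here $G=\SU(2)^3$. Conjugating $H$ into the diagonal torus, applying the Weyl group and permuting the
factors, we obtain $M=C_{k,\ell,m}$. The weights on $\fr m$ are $0,0,\pm2k,\pm2\ell,\pm2m$. By (b), the
largest of $k,\ell,m$ must be the sum of the other two. Conversely, if $k=\ell+m$, then $H$ acts on
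$\fr m\cong\bb{R}^2\oplus\bb{C}^3$ through the matrices $\diag(z^{-2k},z^{2\ell},z^{2m})$, which lie in
$\SU(3)\subset\Gt$.

\subsection{The case $\fr h=\su(2)$}\label{four}
Here $\fr g=\su(3)\oplus\su(2)$. As $\fr h$ is not an ideal, it projects non-trivially to $\su(3)$.
Up to conjugation, $\fr h=\{(\rho_j(Y),\varepsilon Y):Y\in\su(2)\}$ with $j\in\{2,3\}$ and
$\varepsilon\in\{0,1\}$. The module $\fr m\cong\fr g/\fr h$ is $(\su(3)/V_3)\oplus3V_1$ if
$\varepsilon=0$, and $\su(3)$ if $\varepsilon=1$. By \eqref{su3}, we obtain
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|l|l}
(j,\varepsilon) & G/H & \fr m\\ \hline
(2,0) & (\SU(3)/\SU(2))\times\SU(2) & V_4\oplus4V_1\\
(2,1) & P_2 & V_4\oplus V_3\oplus V_1\\
(3,0) & (\SU(3)/\SO(3))\times\SU(2) & V_5\oplus3V_1\\
(3,1) & P_3 & V_5\oplus V_3
\end{array}
\]
The first two modules are the restrictions of \eqref{so4} to $p=1$ and to $q=1$, respectively. Hence
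these two spaces admit invariant structures. The third module violates (b), since its non-zero weights
are $\pm2,\pm4$, each with multiplicity one. The fourth violates (a).

This proves that the list 1)--4) is exact. In 1)--3), the orbits of a proper connected normal subgroup
have dimension at most six, whereas $\SU(3)$ is transitive on $P_2$. The proof of Theorem \ref{main}
is complete.\qed

\section{Homogeneous 8-manifolds with $\rk G>\rk H$}\label{pairs}

We now drop the assumption that an invariant structure exists. For a compact Lie algebra $\fr k$, let
$\nu(\fr k)$ be the number of its non-simple positive roots. This is the dimension of the second
derived algebra of a Borel subalgebra of $\fr k_{\bb C}$. Every solvable subalgebra lies in a Borel
subalgebra, so $\fr k\subset\fr k'$ implies $\nu(\fr k)\leq\nu(\fr k')$.

\begin{lemma}\label{count}
Let $z$ be the dimension of the centre of $\fr h$. Then
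\[
8=3(\rk\fr g-\rk\fr h)+2z+2\big(\nu(\fr g)-\nu(\fr h)\big)
\qquad\text{and}\qquad \rk\fr g+\rk\fr h\leq8.
\]
\end{lemma}

\begin{proof}
The algebra $\fr h$ has $\rk\fr h-z$ simple roots, so $\dim\fr h=3\rk\fr h-2z+2\nu(\fr h)$. Similarly,
$\dim\fr g=3\rk\fr g+2\nu(\fr g)$. This gives the equality. The subspace $\fr m^{\fr t}\subset\fr m$ has
dimension at least $\rk\fr g-\rk\fr h$, and by faithfulness it has codimension at least $2\rk\fr h$.
This gives the inequality.
\end{proof}

\begin{prop}\label{unequal}
If $\rk\fr g>\rk\fr h$, then $G/H$ is a presentation of one of the first three manifolds in
Table \ref{list} and is listed there, or it is the product of $\SU(3)/\SO(3)$ with $\SU(2)$ or $L_2$.
\end{prop}

\begin{proof}
All three terms in the equality of Lemma \ref{count} are non-negative. Therefore
\begin{equation}\label{one}
\rk\fr g-\rk\fr h=2,\qquad \rk\fr h\leq3,\qquad z+\nu(\fr g)-\nu(\fr h)=1.
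\end{equation}
For a simple ideal $\fr s\subset\fr h$, write $\fr g=\fr g'\oplus\fr g''$, where $\fr g'$ is the sum of
the simple ideals to which $\fr s$ projects non-trivially. Note that $\fr s\neq\fr g'$. If $\fr s$ has
trivial centralizer in $\fr g'$, then the complementary ideal of $\fr h$ lies in $\fr g''$, so
$(\fr g',\fr s)$ splits off as a direct factor of $(\fr g,\fr h)$. In particular, an ideal $\su(2)$ of
$\fr h$ which projects only to ideals $\su(2)$ of $\fr g$ splits off a factor $L_j$ with $j\geq2$, of
dimension $3(j-1)$. Remove all such factors, and call the remaining presentation $N$. By \eqref{one},
there are three cases.

\smallskip
\noindent\emph{Case 1: $\nu(\fr h)=0$ and $z=1$.}
Then $\nu(\fr g)=0$, so $N=\SU(2)^p/\Un(1)$. Thus $N$ is $C_{k,\ell,m}$, $M_{k,\ell}$ or $\Ss^2$.
Restoring the factors $L_j$ gives the listed presentations of $\Ss^3\times\Ss^3\times\Ss^2$.

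\smallskip
\noindent\emph{Case 2: $\nu(\fr h)=0$ and $z=0$.}
Then $\fr g$ is the sum of $\su(3)$ and copies of $\su(2)$, and at most one simple ideal of $\fr h$
projects non-trivially to $\su(3)$. If none does, then $M=\SU(3)/\{e\}$ by dimension. Otherwise, $N$ is
given by a pair $(\su(3)\oplus p\,\su(2),\su(2))$ and has dimension $5+3p$. For $p=1$ we get the four
spaces of Section \ref{four}. For $p=0$ we get the product of $L_2$ with $\SU(3)/\SU(2)$ or
$\SU(3)/\SO(3)$.

\smallskip
\noindent\emph{Case 3: $\nu(\fr h)>0$.}
As $\rk\fr h\leq3$, there is exactly one simple ideal $\fr s\subset\fr h$ of rank at least two, and
$\nu(\fr g)\leq\nu(\fr s)+1$. If $\fr g'$ is not simple, then $2\nu(\fr s)\leq\nu(\fr g')\leq\nu(\fr s)+1$.
So $\fr s=\su(3)$ is diagonal in $\fr g'=2\,\su(3)$. This pair splits off and already has dimension
eight, whence $M=\SU(3)^2/\Delta\SU(3)$.

If $\fr g'$ is simple, then $\fr s$ is not an ideal of it, so $\fr s$ acts faithfully on $\fr g'/\fr s$.
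Since $\dim\fr s>\dim\fr{so}(4)$, we get $\dim\fr g'\geq\dim\fr s+5$. By Table \ref{simple}, this
inequality and $\nu(\fr g')\leq\nu(\fr s)+1$ leave only $(\fr g',\fr s)=(\su(4),\fr{sp}(2))$. The only
non-trivial 4-dimensional complex representation of $\fr{sp}(2)$ is the standard one, which is
irreducible. Hence $\SU(4)/\Sy(2)$ splits off. By \eqref{one}, we have $z=0$ and $\nu(\fr g'')=0$, so the
other factor is a product of spaces $L_j$ and copies of $\SU(2)$. It has dimension three, so it is
$L_2$ or $\SU(2)$.
\end{proof}

\section{Proof of Theorem \ref{topological}}\label{proof2}

A closed 8-manifold admits a $\Spin(7)$-structure if and only if it is spin and
$p_1^2-4p_2+8\chi=0$ for one of its orientations \cite[Sect.~IV.10]{LM}.

\subsection{The case $\rk G>\rk H$}
The Wu manifold $\SU(3)/\SO(3)$ has $w_2\neq0$, so the two products containing it are excluded. We now
identify the other spaces of Proposition \ref{unequal} as manifolds. The group $\SU(3)$ acts simply
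transitively on $P_2$, $P_3$ and $\SU(3)^2/\Delta\SU(3)$. Moreover, $L_j\cong(\Ss^3)^{j-1}$ and
$\SU(3)/\SU(2)\cong\SU(4)/\Sy(2)\cong\Ss^5$.

By Smale's theorem \cite{Sma}, a closed, simply connected, spin 5-manifold with $H_2\cong\bb{Z}$ is
diffeomorphic to $\Ss^3\times\Ss^2$. As observed in \cite{WZ}, this applies to every simply connected
principal circle bundle over $\Ss^2\times\Ss^2$, and in particular to $M_{k,\ell}$. Next, $C_{k,\ell,m}$
is a principal circle bundle over $M_{k',\ell'}\times\Ss^2\cong\Ss^3\times\Ss^2\times\Ss^2$, where
$(k',\ell')=(k,\ell)/\gcd(k,\ell)$. Its Euler class is pulled back from $\Ss^2\times\Ss^2$. So it is the
product of $\Ss^3$ with a simply connected principal circle bundle over $\Ss^2\times\Ss^2$, and
$C_{k,\ell,m}\cong\Ss^3\times\Ss^3\times\Ss^2$.

Lie groups are parallelizable and spheres are stably parallelizable. Hence $\SU(3)$,
$\Ss^5\times\Ss^3$ and $\Ss^3\times\Ss^3\times\Ss^2$ are parallelizable, and they admit
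$\Spin(7)$-structures.

\subsection{The case $\rk G=\rk H$}
Here the odd Betti numbers of $M$ vanish, and $\chi=|W_G|/|W_H|>0$ is the ratio of the orders of the
Weyl groups \cite{Bor}. If $M$ is spin, then (S2) and the index theorem give
$5760\,\hat A=7p_1^2-4p_2=0$. The signature $\sigma$ satisfies $45\sigma=7p_2-p_1^2$, and it follows that
$p_1^2-4p_2=-24\sigma$. Thus $M$ admits a $\Spin(7)$-structure if and only if
\begin{equation}\label{test}
M\text{ is spin}\qquad\text{and}\qquad\chi=3|\sigma|.
\end{equation}

Assume \eqref{test}. If $\fr g$ were not simple, then $M$ would be a product of two canonical
presentations, because $\fr h$ has maximal rank. Both would have non-zero signature, hence dimension
four. But they would be spin with positive scalar curvature, so their signature $-8\hat A$ would vanish.
Therefore $\fr g$ is simple, and $\rk\fr g\leq4$ by Lemma \ref{count}.

The roots of $\fr h$ form a closed subsystem of those of $\fr g$. In particular, they all have the same
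length if $\fr g$ is of type $A$ or $D$. Subject to this, the conditions $\rk\fr h=\rk\fr g$ and
$\dim\fr h=\dim\fr g-8$ leave the following candidates, by Table \ref{simple}:
\[
\renewcommand\arraystretch{1.2}
\begin{array}{c|cccccccc}
\fr g & B_2 & G_2 & A_3 & B_3,C_3 & A_4 & A_4 & B_4,C_4 & B_4,C_4\\ \hline
\fr h & 2\fr u(1) & 2A_1 & 2A_1+\fr u(1) & B_2+A_1 & A_3+\fr u(1) & 2A_2 & D_4 & 2G_2\\
|W_G|/|W_H| & 8 & 3 & 6 & 3 & 5 & 10/3 & 2 & 8/3
\end{array}
\]
By \eqref{test}, the ratio must be a multiple of three. In $B_3$, a subsystem $B_2+A_1$ contains all the
short roots, so it is not closed. In $G_2$, $A_3$ and $C_3$, the indicated subsystem is unique up to the
Weyl group. We obtain $\Gt/\SO(4)$, $\mathrm{Gr}_2(\bb{C}^4)$ and $\bb{HP}^2$.

Conversely, these three spaces are spin, as is every quaternionic K\"ahler 8-manifold \cite{Sal}. For
$\Gt/\SO(4)$ and $\bb{HP}^2$, the equality $3=\chi=2+2b_2+b_4$ gives $b_4=1$, so $|\sigma|=1$. For
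$\mathrm{Gr}_2(\bb{C}^4)$, the two Schubert classes of degree four form an orthonormal basis for the
intersection form, so $|\sigma|=2$. Thus all three satisfy \eqref{test}.

\subsection{Symmetric spaces}
A compact, simply connected symmetric space has a canonical presentation which is a product of isotropy
irreducible symmetric pairs. For each manifold in Table \ref{list}, exactly one presentation is of this
kind, namely the last one listed. This proves the final assertion of Theorem \ref{topological}.\qed

\end{document}
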